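\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ti}{\tilde}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Sporadic $\C^*$-embeddings into $\C^2$ via weighted blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koras, Palka and Russell proved that a closed curve $\C^*\subset\C^2$ which meets every affine line at least twice has, in suitable coordinates, disjoint branches at infinity, type $(1,\ti j)$ with $2\leq\ti j\leq 6$, and a proper transform of self-intersection between $-5$ and $-2$ on the minimal log resolution. We give a short proof, which also excludes $\ti j=6$. Beyond standard facts on surfaces and plane branches it uses only the logarithmic Bogomolov--Miyaoka--Yau inequality. In particular, the separation of the branches is proved rather than quoted.
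\end{abstract}

\maketitle

\section{Main result and discussion}

Let $U\subset\C^2$ be a closed algebraic curve isomorphic to $\C^*$. Such curves fall into two classes.

\begin{definition}
The curve $U$ is \emph{sporadic} if every curve in $\C^2$ isomorphic to $\C^1$ has intersection number at least $2$ with $U$, counted in $\C^2$.
\end{definition}

Cassou-Nogu\`es, Koras and Russell \cite{CKR} classified the non-sporadic curves. Sporadic examples appear in the list of Borodzik and \.Zo\l\k{a}dek \cite{BZ1}.

A choice of coordinates gives a completion $\PP^2=\C^2\cup L_\infty$, in which the closure $\bar U$ of $U$ has two branches at infinity. The \emph{type at infinity} of $U$ is the non-decreasing pair formed by their \emph{jumping numbers} \cite[\S1]{KPR}. We need these numbers only for singular branches. For such a branch $\lambda$ the jumping number is $\lfloor m/(\lambda\cdot L_\infty)\rfloor$, where $m$ is the largest intersection number of $\lambda$ with a smooth germ. We prove the following theorem. With $\ti j\leq 6$ in place of $\ti j\leq5$ it is the main result of Koras, Palka and Russell \cite{KPR}.

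\begin{theorem}\label{thm:main}
If $U\subset\C^2$ is sporadic then there are coordinates on $\C^2$ with the following properties.
\begin{enumerate}
\item The two branches of $\bar U$ at infinity are disjoint, and $U$ is of type $(1,\ti j)$ with $2\leq\ti j\leq5$.
\item On the minimal log resolution of $(\PP^2,\bar U+L_\infty)$ the proper transform of $\bar U$ has self-intersection $-\gamma$ with $2\leq\gamma\leq5$.
\end{enumerate}
\end{theorem}

The proof in \cite{KPR} starts from two theorems of Koras and Russell \cite{KR}: the branches can be separated, and an inequality bounding $\gamma$ holds. These in turn depend on a theorem of Koras \cite{Ko}. It continues with a study of almost minimal models of several open surfaces, based on the structure theory of surfaces of non-general type, and with a case analysis of Hamburger--Noether pairs. None of these results is used below.

Our argument runs as follows. We fix the coordinates once, by a minimality condition, and resolve $U$ by weighted blowups of a toric surface. The resulting boundary has no twigs, so no Zariski decomposition is needed. The numerical information is contained in two identities depending on a parameter $t$ (Lemma \ref{lem:equations}). The first one expresses the square of the log canonical divisor and does not involve $\gamma$, so it can be used before any bound on $\gamma$ is known. Combined with the log Bogomolov--Miyaoka--Yau (BMY) inequality it separates the branches (Proposition \ref{prop:separated}) and gives the inequality \eqref{eq:key}, on which Section \ref{sec:type} is based. The bounds on $\gamma$ and $\ti j$ come last, from a comparison of the two identities.

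Several ideas are borrowed. The normalization in Lemma \ref{lem:coordinates} is a version of the \emph{handsome} parametrizations of Borodzik and \.Zo\l\k{a}dek \cite{BZ1,BZ2}. Playing the genus formula against a bound coming from the BMY inequality is the method of Orevkov \cite{Or}, applied to annuli in \cite{BZ2}. The identities \eqref{eq:gamma} correspond to the two basic equations of \cite{KR,KPR}. The surgery in Section \ref{sec:surgery} is the one-sided surgery of \cite[\S4.2]{KPR}; here we also contract the curve itself, and the Hodge index theorem replaces the analysis of minimality and of the Kodaira dimension. Testing $U$ against its asymptotes and an osculating conic is also done in \cite{KPR}. The averaging in Proposition \ref{prop:separated} is a Tschirnhausen transformation in the spirit of Abhyankar and Moh \cite{AM}.

\tableofcontents

\section{Preliminaries}

\subsection{The log BMY inequality}
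All pairs $(X,\Delta)$ below consist of a normal projective surface and a reduced divisor. Locally analytically they are quotients of $\C^2$, with a union of coordinate axes (possibly empty) as the divisor, by a diagonal cyclic group acting freely off the origin. The order of this group at $p\in X$ is denoted by $n_p$.

\begin{lemma}[Langer]\label{lem:BMY}
If $K_X+\Delta$ is big then
\[(K_X+\Delta)^2\leq 3\Big(\chi(X\setminus\Delta)-\sum_{p\notin\Delta}\big(1-\tfrac1{n_p}\big)\Big).\]
\end{lemma}

This is a special case of \cite[Theorem 0.1]{La}. Indeed, our pairs are log canonical, and their local orbifold Euler numbers are $0$ on $\Delta$ and $1/n_p$ off $\Delta$.

\subsection{The choice of coordinates}
From now on $U$ is sporadic.

\begin{notation}
Let $\lambda,\ti\lambda$ be the branches of $U$ at infinity. Given coordinates $(x,y)$ on $\C^2$, we denote the orders of the poles of $(x,y)$ by
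\[(r,b)\ \text{ on }\lambda,\qquad\qquad (a,s)\ \text{ on }\ti\lambda.\]
A zero counts as a pole of negative order. Renaming the branches interchanges $ab$ and $rs$, and we always name them so that $rs\leq ab$.
\end{notation}

The lines $x=0$ and $y=0$ meet $U$ with total multiplicities $a+r$ and $b+s$. Hence
\begin{equation}\label{eq:sporadic}
a+r\geq2,\qquad b+s\geq2.
\end{equation}
This is our only use of the assumption that $U$ is sporadic. We have $a,b>0$. Indeed, if $a\leq0$ then $s>0$ because $U$ is closed, and \eqref{eq:sporadic} gives $ab\leq|a|s<rs$; the case of $b$ is the same. By the \emph{symmetry} we mean the simultaneous exchange $x\leftrightarrow y$, $\lambda\leftrightarrow\ti\lambda$. It acts by $a\leftrightarrow b$, $r\leftrightarrow s$.

\begin{lemma}\label{lem:coordinates}
The coordinates can be chosen so that:
\begin{enumerate}[(i)]
\item if $r\geq0$ then $b\nmid r$, and if $s\geq0$ then $a\nmid s$ (in particular $r,s\neq0$);
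\item if $r>0$ and $r\mid b$ then $r\leq a$, and if $s>0$ and $s\mid a$ then $s\leq b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Minimize the triple $(ab,\,a+b,\,r+s)$ lexicographically, which is possible by \eqref{eq:sporadic}. By the symmetry it suffices to prove the statements about $r$.

(i) Let $r=kb$ with $k\geq0$; then $ks\leq a$. For a suitable constant $\kappa$ the coordinate $x-\kappa y^k$ has pole orders $r'<r$ and $a'\leq a$. We have $r's<ab$: this is clear for $s>0$, and for $s\leq0$ it follows from $-r'<a'\leq a$ and $|s|<b$. So the first entry of the triple drops if $a'<a$. If $a'=a$ then the first two entries are unchanged and the third drops.

(ii) Let $b=lr$ and $r>a$. By (i), $l\geq2$ and $s\neq la$, so $s<la$. A suitable coordinate $y-\kappa x^l$ has pole orders $b'<b$ and $s'=la$. Now $rs'=ab>ab'$, so the branches exchange names. The first entry is unchanged, and the second becomes $r+la<a+lr$.
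\end{proof}

We fix such coordinates and put $g=\gcd(r,b)$, $\ti g=\gcd(a,s)$.

\subsection{The weighted resolution}
Let $X_0\supset\C^2$ be the complete toric surface whose fan has rays spanned by $(1,0)$, $(0,1)$, $-(a,s)$, $-(r,b)$. Denote the corresponding curves by $L,\ti L,\ti T,T$. Thus $L$ and $\ti L$ are the closures of the lines $x=0$ and $y=0$. If $rs=ab$ then $T=\ti T$ and the Picard rank is $1$; otherwise it is $2$. The branches $\lambda$ and $\ti\lambda$ meet the open orbits of $T$ and $\ti T$ with multiplicities $g$ and $\ti g$. Intersecting the divisors of $x$ and $y$ with $L$ and $\ti L$ we get
\[L^2=r/b,\qquad L\cdot\ti L=1,\qquad \ti L^2=s/a.\]
So $L$ and $\ti L$ span the numerical classes. Let $D_0=X_0\setminus\C^2$ and let $E_0$ be the closure of $U$. Since $E_0\cdot L=a+r$ and $E_0\cdot\ti L=b+s$, we have
\begin{equation}\label{eq:toric}
E_0\equiv bL+a\ti L,\qquad K_{X_0}+D_0\equiv-L-\ti L.
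\end{equation}

\begin{construction}\label{con:steps}
We modify $X_0$ by the Newton--Puiseux algorithm. At each stage $D$ is the reduced complement of $\C^2$, $E$ is the closure of $U$ and $K$ is the canonical divisor. The surface and $D$ are smooth at the points of $E\cap D$.

Suppose $c=(E\cdot D)_p\geq2$ at some point $p$. Given local coordinates $(\xi,\eta)$ at $p$ with $D=\{\xi=0\}$, call $\ord\eta/\ord\xi$ the \emph{slope} of a branch of $E$ at $p$. Choose the coordinates so that the slopes are finite and the smallest slope $\theta$ is as large as possible. For one branch, $\theta$ is the first non-integral exponent in its Puiseux expansion. For two branches, $\theta$ is bounded by their intersection number.

Write $\theta=l/k$ in lowest terms and let $\pi$ be the blowup with weights $(k,l)$ for $(\xi,\eta)$. We call it a \emph{step of weight $c$}. Its exceptional curve $C$ has $C^2=-1/(kl)$, and $Z=lC$ is the exceptional part of the total transform of $N=\{\eta=0\}$. With primes marking the new surface,
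\begin{equation}\label{eq:step}
K'+D'=\pi^*(K+D)+Z,\qquad E'=\pi^*E-cZ,\qquad Z^2=-\theta.
\end{equation}
The first formula holds because $\pi$ is toric, hence crepant for $K+D+N$. The second holds because the equation of a branch of slope at least $\theta$ has the same order along $C$ as $\eta^{\ord\xi}$.

A branch of slope $\theta$ now meets the open orbit of $C$ with multiplicity $(\ord\xi)/k$. If a second branch at $p$ has a larger slope, we at once make one more step, by adding the ray of that slope to the local fan. The weight $c$ of this step is $\ord\xi$ on the second branch. For the same reasons as before \eqref{eq:step} holds for it, with $N$ replaced by its proper transform and with $\theta$ defined as $-Z^2>0$.

All the new local intersection numbers of $E$ and $D$ are smaller than $(E\cdot D)_p$. This is clear unless two branches have the same integral slope, and then they are separated by the maximality of $\theta$. So the process ends with a surface $X$ on which $E$ meets $D$ transversally at two distinct points.
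\end{construction}

\begin{notation}\label{not:X}
From now on $K,D,E$ are divisors on $X$. We put
\[P=K+D+E,\qquad\gamma=-E^2.\]
Since $E\cong\PP^1$ lies in the smooth locus and $E\cdot D=2$, we have $P\cdot E=0$. The data of the $i$-th step are denoted by $c_i,\theta_i,Z_i$, with $Z_i$ pulled back to $X$, and we put $q_i=c_i\theta_i$.

Suppose $rs<ab$. Then each step concerns a single branch, and $q_i=\ord\eta$ is an integer not divisible by $c_i$. The first weight on $\lambda$ is $g$, the weight following $c_i$ is $\gcd(c_i,q_i)$, and the steps stop when this number is $1$. In particular, there are no steps on $\lambda$ if $g=1$. The same holds for $\ti\lambda$ and $\ti g$.

In this case there are two components of $D$ meeting $E$, which we call the \emph{last curves}. A last curve $C$ meets $D-C$ at one point and contains one further torus fixed point $p$. We call $n_p$ the \emph{index} of $C$. If $C$ is created by the $i$-th step then its index is $c_i$ and $C^2=-1/(c_iq_i)$. If $C=T$ its index is $b$, and if $C=\ti T$ it is $a$.
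\end{notation}

\begin{remark}\label{rem:xy}
Let $\tau$ be a coordinate on $U\cong\C^*$ which vanishes at $\ti\lambda$. Suppose $s=-a\leq-2$. Then $y$ and $xy$ are polynomials in $\tau$ of degrees $b$ and $b+r$, and $y$ has a zero of order $a$ at $\tau=0$. Up to a translation, $(y,xy)$ are local coordinates at $\ti\lambda\cap\ti T$. So if $(a,q_1)$ is the first step on $\ti\lambda$ then
\[xy=\varphi(y)+O(\tau^{q_1})\]
for some polynomial $\varphi(y)=\varphi_0+\varphi_1y+\varphi_2y^2+\cdots$.
\end{remark}

\section{Basic results}

\subsection{Basic equations}
Put
\[A=a+r-1-\frac rb,\qquad B=b+s-1-\frac sa.\]
If $r<0$ then $A>1$ by \eqref{eq:sporadic}. If $r>0$ then $b\geq2$ by \ref{lem:coordinates}(i), so $A=a-1+r(1-1/b)\geq a-1/b>0$. Similarly $B>0$.

\begin{lemma}\label{lem:equations}
For every real number $t$,
\begin{align}
tP^2&=(b-t)A+(a-t)B+\sum(t-c_i)\big(1-\tfrac1{c_i}\big)q_i,\label{eq:P}\\
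(t-1)\gamma&=(b-t)(a+r)+(a-t)(b+s)+\sum(t-c_i)q_i.\label{eq:E}
\end{align}
If $P^2>0$ then $P$ is big. Moreover, $P^2\leq3$.
\end{lemma}

\begin{proof}
The centers of the steps lie off $L+\ti L$, so \eqref{eq:toric} and \eqref{eq:step} give
\[tP-(t-1)E=E+t(K+D)\equiv(b-t)L+(a-t)\ti L+\sum(t-c_i)Z_i.\]
The $Z_i$ are orthogonal to each other and to $L$ and $\ti L$. Hence $E\cdot Z_i=q_i$, $P\cdot Z_i=q_i-\theta_i$, $P\cdot L=A$ and $P\cdot\ti L=B$. Intersecting with $P$ and with $E$ we get the two equations.

The divisor $H=bL+a\ti L$ is nef by \eqref{eq:sporadic}, and $P\cdot H=bA+aB>0$. So $P$ is big if $P^2>0$. In that case \ref{lem:BMY} gives $P^2\leq3\chi(\C^2\setminus U)=3$.
\end{proof}

The constant term of \eqref{eq:P} and the two coefficients of \eqref{eq:E} read as
\begin{gather}
\sum(c_i-1)q_i=bA+aB,\label{eq:genus}\\
\gamma=\sum q_i-(a+r)-(b+s)=\sum c_iq_i-b(a+r)-a(b+s).\label{eq:gamma}
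\end{gather}

\subsection{Branches are separated}

\begin{proposition}\label{prop:separated}
We have $rs<ab$.
\end{proposition}

\begin{proof}
Suppose $rs=ab$. By \eqref{eq:sporadic} $r,s>0$, so $(r,b)=g(k,l)$ and $(a,s)=\ti g(k,l)$ with $k,l$ coprime. By \ref{lem:coordinates}(i) $k,l\geq2$, and by the symmetry we may assume $k<l$. Put $w=g+\ti g\geq 2$ and $\mu=w-\frac1k-\frac1l>1$. Then $A=k\mu$ and $B=l\mu$, so \eqref{eq:P} becomes
\[tP^2=\big(wkl-t(k+l)\big)\mu+\sum(t-c_i)(c_i-1)\theta_i.\]
All weights are at most $w$, so $t=w$ gives $(kl-k-l)\mu\leq3$. It follows that $(k,l)=(2,3)$ and $w\in\{2,3\}$.

The weight $w$ can occur only once, in a first step at a common point of both branches. Let $\theta$ be the slope of this step, or $0$ if there is no such step. For $t=w-1$ all other terms of the sum vanish, so
\[\theta=\frac{(w+5)\mu}{w-1}-P^2\geq\frac{(w+5)\mu}{w-1}-3.\]
The right hand side is $\frac{31}6$ for $w=2$ and $\frac{17}3$ for $w=3$. Since $(w-1)\theta\in\Z$, we get $\theta\geq6$.

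Thus both branches pass through one point of $T$. Near this point $\xi=x^{-1/2}$ is an equation of $T$, and $(\xi,\xi^3y)$ are analytic coordinates up to a translation. The inequality $\theta\geq6$ means that
\[y=\phi(\xi)+O(\xi^3)\quad\text{on both branches,}\]
for one Laurent series $\phi$ with a pole of order $3$. The map $x\colon U\to\C$ is finite of degree $2w$, so the mean of a regular function over its fibers is a polynomial in $x$. On a fiber over a large value of $x$, each of the two values of $\xi$ is taken $w$ times. Hence the mean of $y$ is $m(x)=\frac12(\phi(\xi)+\phi(-\xi))+O(\xi^3)$, and
\[(y-m(x))^2=\tfrac14\big(\phi(\xi)-\phi(-\xi)\big)^2+O(1).\]
The main term is even in $\xi$. So the difference between $(y-m(x))^2$ and its mean is bounded on both branches, hence constant on $U$. Then $y$ takes at most two values on each fiber of $x$. But a general fiber consists of $2w\geq4$ points of the plane; a contradiction.
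\end{proof}

\section{A surgery on $(\C^2,U)$}\label{sec:surgery}

We improve the bound $P^2\leq3$ by removing a last curve from the boundary.

\begin{lemma}\label{lem:surgery}
Assume $P^2\geq1$. Then $\gamma>0$, and every last curve $C$, of index $c$, satisfies
\[P^2+\frac1\gamma\leq2+\frac1c-C^2.\]
If $C$ is created by a step, or if $r,s<0$, then the right hand side is at most $2+\frac2c$.
\end{lemma}

\begin{proof}
Since $P\cdot E=0$, the Hodge index theorem gives $\gamma>0$. Let $\sigma\colon X\to X'$ be the contraction of $E$ and let $\Delta=\sigma_*(D-C)$. The point $\sigma(E)$ is of type $\frac1\gamma(1,1)$. Near it $\Delta$ is the image of a coordinate axis, because $E$ meets $D-C$ once, transversally. So $(X',\Delta)$ is a pair as in \ref{lem:BMY}, and
\[M:=\sigma^*(K_{X'}+\Delta)=P-C-\tfrac1\gamma E.\]
The surface $X'\setminus\Delta$ is the union of $\C^2\setminus U$ and of $C$ with two points removed. Its Euler characteristic is $1$, and it is smooth except for one point $p$ with $n_p=c$.

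By adjunction $P\cdot C=1-\frac1c$, so $M\cdot P=P^2-1+\frac1c>0$. The divisor $P$ is big and has a positive square. So if $M^2>0$ then $M$ is big, and \ref{lem:BMY} gives $M^2\leq\frac3c$. This inequality is trivial if $M^2\leq0$. It is the required one, because
\[M^2=P^2-2\big(1-\tfrac1c\big)+C^2+\tfrac1\gamma.\]

If $C$ is created by the $i$-th step then $-C^2=1/(cq_i)\leq1/c$. Suppose $C=T$ and $s<0$. On $X_0$, which has Picard rank $2$, the curve $T$ is disjoint from the negative curve $\ti L$. Hence $T^2>0$, and $T$ is not touched by the steps. The case $C=\ti T$, $r<0$ is symmetric.
\end{proof}

\begin{proposition}\label{prop:key}
Put $w=\max\{g,\ti g\}$. Then $w\geq2$ and
\begin{equation}\label{eq:key}
F:=(b-w)A+(a-w)B<3w-1.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:genus} there is at least one step, so $w\geq2$. All weights are at most $w$, so \eqref{eq:P} gives $F\leq wP^2$. We may therefore assume $P^2\geq1$.

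If $w=2$ then there are at most two steps, and each creates a last curve of index $2$. By \eqref{eq:gamma} one of them has $2q_i>\gamma$. Then \ref{lem:surgery} gives $P^2\leq\frac52+\frac1{2q_i}-\frac1\gamma<\frac52$, so $F<5$.

Let $w\geq3$, and let $c$ be the last weight on a branch whose first weight is $w$. By \eqref{eq:P} and \ref{lem:surgery},
\[F\leq wP^2-(w-c)\big(1-\tfrac1c\big)<w\big(2+\tfrac2c\big)-(w-c)\big(1-\tfrac1c\big)=w-1+\tfrac{3w}c+c.\]
It remains to see that $\frac{3w}c+c\leq2w$. This is clear for $3\leq c\leq w$. For $c=2$ it holds because $w$ is then even, so $w\geq4$.
\end{proof}

\section{The pole orders}\label{sec:type}

In this section we show that, up to the symmetry, $r<0$ and $s\leq-a$.

\subsection{The first asymptote}

\begin{lemma}\label{lem:first}
Up to the symmetry, $s\leq-a$ and either $r<0$ or $w=\ti g=a$.
\end{lemma}

\begin{proof}
We may assume $w=\ti g$. Write $(a,s)=w(l,k)$ with $k,l$ coprime. Note that
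\[A=a-1+(b-1)\tfrac rb,\qquad B=b-1+(a-1)\tfrac kl.\]

Suppose $s>0$. Then $l\geq2$ by \ref{lem:coordinates}(i). If $b\geq w$ then
\[F\geq wB\geq w\big(2w-\tfrac32\big)\geq3w-1,\]
contrary to \eqref{eq:key}. If $b<w$ then $k\geq2$ by \ref{lem:coordinates}(ii). Since $\frac rb<\frac lk\leq l-1$, we have
\begin{align*}
(w-b)A&\leq(w-1)(a-1)+w(l-1)(b-1),\\
(a-w)B&=w(l-1)(b-1)+w(a-1)\tfrac{k(l-1)}l.
\end{align*}
For coprime $k,l\geq2$ we have $k(l-1)/l\geq\frac43$. Hence
\[F\geq(a-1)\big(\tfrac w3+1\big)\geq\tfrac53(2w-1)\geq3w-1,\]
again a contradiction.

Thus $s<0$, and $b\geq2-s\geq w+2$. If $l=1$ we are done, so assume $a\geq2w$. By \eqref{eq:sporadic}, $A\geq1+\frac{a-2}b$ and $B\geq1+\frac{b-2}a$. If $b\geq2w$ then $a,b\geq4$, so $A+B\geq2+\frac a{2b}+\frac b{2a}\geq3$ and $F\geq3w$, which is impossible. Hence $w+2\leq b\leq2w-1$, and in particular $w\geq3$. We get
\[(a-w)B\geq(a-w)\big(1+\tfrac wa\big)=a-\tfrac{w^2}a\geq\tfrac32w.\]
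Suppose $r>-b$. Then $A\geq a-b+1-\frac1b$, so
\[(b-w)A>(b-w)(2w+1-b)-\tfrac12\geq2(w-1)-\tfrac12,\]
because the two factors are at least $2$ and their sum is $w+1$. This gives $F>\frac72w-\frac52\geq3w-1$; a contradiction. So $r\leq-b$ and $s<0$, and we apply the symmetry.
\end{proof}

From now on we assume that the conclusion of \ref{lem:first} holds. By \eqref{eq:sporadic},
\[u:=a+r\geq2,\qquad v:=b-a\geq2.\]

\subsection{The second asymptote}

\begin{proposition}\label{prop:second}
We have $r<0$.
\end{proposition}

\begin{proof}
Suppose $r>0$. Then $w=a\geq2$, and \eqref{eq:key} says that $vA<3a-1$. Since $A\geq a-\frac1b>a-\frac13$, we get $v=2$. Hence $b=a+2$, $s=-a$ and $B=2$. The inequality $2A<3a-1$ now reads as $2r<b$. So $g\leq b/3$, which implies that $g=1$ or $g\leq a/2$.

Let $(a,q_1)$ be the first step on $\ti\lambda$. All other steps have $c_i\leq a/2$. By \eqref{eq:P} with $t=a$,
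\[\sum_{i\neq1}(c_i-1)q_i\leq\sum_{i\neq1}(a-c_i)\big(1-\tfrac1{c_i}\big)q_i\leq3a-2A=a+2-2r+\tfrac{2r}b.\]
The left hand side is an integer, so it is at most $a+2-2r$. Therefore \eqref{eq:genus} gives
\begin{equation}\label{eq:q1}
(a-1)(q_1-b-r)=2(a+r)-\sum_{i\neq1}(c_i-1)q_i\geq a+4r-2.
\end{equation}
In particular $q_1>b+r$.

We use \ref{rem:xy}. Write $y=\tau^ah(\tau)$, where $\deg h=2$ and $h(0)\neq0$. The function
\[z=xy-\varphi_0-\varphi_1y=\varphi_2y^2+O\big(\tau^{\min\{3a,\,q_1\}}\big)\]
is a polynomial in $\tau$ of degree $b+r<q_1$. So $b+r\geq2a$, that is, $r\geq a-2$. It follows that $4r>a$, and \eqref{eq:q1} gives $q_1\geq b+r+3$.

Suppose $r=a-2$. Then $a\geq3$ and $z$ is a monomial of degree $2a$. Hence $h^2$ is constant modulo $\tau^3$, and so is $h$. This is impossible, as $\deg h=2$.

Thus $a-1\leq r<\frac12(a+2)$, so $(a,r)=(3,2)$ or $(2,1)$. In both cases there are no other steps, since $a/2<2$. In the first case \eqref{eq:q1} gives $q_1=12$, which is impossible because $a\nmid q_1$. In the second case $q_1=11$. Here $\deg z=5$, so $\varphi_2\neq0$. Up to $O(\tau^9)$ the function $xz=xy\cdot(z/y)$ is a polynomial in $y$ without constant term. So for suitable constants $\kappa,\kappa'$ and a polynomial $\psi$,
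\[xz-\kappa y-\kappa'z=y^3\psi(y)+O(\tau^9).\]
The left hand side has degree $6$ in $\tau$, hence it is a monomial. So $h^3$ is constant modulo $\tau^2$, which means that $h$ and $y$ are even polynomials. But then $xy=\varphi(y)+O(\tau^{11})$ cannot have degree $5$; a contradiction.
\end{proof}

\section{Type $(1,\ti j)$}

We now have $2-a\leq r<0$ and $s\leq-a$. In particular, $a\geq3$ and $b\geq5$. On $\ti\lambda$ expand $y$ as a Puiseux series in $1/x$, and let $q/a$ be the first non-integral exponent. Then $a\nmid q$ and $q\geq-s\geq a$.

\begin{lemma}\label{lem:plane}
The branches of $\bar U\subset\PP^2$ at infinity are disjoint, and the type of $U$ is $(1,\ti j)$ with $\ti j=1+\lfloor q/a\rfloor\geq2$. The proper transform of $\bar U$ on the minimal log resolution of $(\PP^2,\bar U+L_\infty)$ has self-intersection $-\gamma$.
\end{lemma}

\begin{proof}
The branch $\lambda$ is centered at the origin of the chart $(1/y,x/y)$, and these functions have orders $b$ and $b-r$ on it. Since $b<b-r<2b$, it is singular with jumping number $1$. The branch $\ti\lambda$ is centered at the origin of the chart $(1/x,y/x)$. Its multiplicity is $\ti\lambda\cdot L_\infty=a$, and its largest intersection number with a smooth germ is $a+q$. This gives the first claim.

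Add the ray spanned by $(-1,-1)$ to the fan of $X_0$. This modifies $X$ only over the point $T\cap\ti T\notin E$. The new surface is obtained from $\PP^2$ by weighted blowups of smooth points, the first two of which extract $T$ and $\ti T$. Its minimal resolution is a log resolution of $(\PP^2,\bar U+L_\infty)$, on which $E^2=-\gamma$. In a minimally resolved weighted blowup the extracted curve is the only exceptional $(-1)$-curve. So the only $(-1)$-curves contracted in $\PP^2$ are the two last curves. Their indices are greater than $1$, so each of them meets three other components of the total transform of $\bar U+L_\infty$. Hence this log resolution is minimal.
\end{proof}

If $a\nmid s$ then $q=-s$ and no step has weight $a$. If $a\mid s$ then the first step on $\ti\lambda$ is $(a,q+s)$. All remaining steps have weights less than $a$. On $\ti\lambda$ these weights divide $\gcd(a,q)$, and on $\lambda$ they divide $g\leq a-2$. We write $\sum'$ for sums over these remaining steps and put $R=\sum'q_i$. Now \eqref{eq:P} and \eqref{eq:E} with $t=a$, and \eqref{eq:gamma}, take the form
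\begin{align}
aP^2&=vA+{\sum}'(a-c_i)\big(1-\tfrac1{c_i}\big)q_i,\label{eq:P'}\\
(a-1)\gamma&=uv+{\sum}'(a-c_i)q_i,\label{eq:E'}\\
q&=a+u+v+\gamma-R.\label{eq:q}
\end{align}

\begin{lemma}\label{lem:lower}
We have $\gamma\geq2$.
\end{lemma}

\begin{proof}
By \eqref{eq:E'} $\gamma\geq1$. Suppose $\gamma=1$. Then $a>uv\geq u+v$, and every weight in $\sum'$ is greater than $u+v$. Since $g$ divides $b+r=u+v$, there are no steps on $\lambda$. So the weights in $\sum'$ divide $\gcd(a,q)\leq a/2$, and \eqref{eq:E'} gives $R\leq1$. If $R=1$ then $\gcd(a,q)$ divides $u+v$ by \eqref{eq:q}, which is impossible.

Thus $R=0$ and $q=a+u+v+1$. Since $-s<b<q$, we have $a\mid s$, and since $b<2a$, we have $s=-a$. By \ref{rem:xy}, $xy$ is a polynomial in $\tau$ of degree $u+v$ which is constant modulo $\tau^{u+v+1}$; a contradiction.
\end{proof}

\begin{proposition}\label{prop:upper}
We have $\gamma\leq5$.
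\end{proposition}

\begin{proof}
Suppose $\gamma\geq6$. We have $1-\frac1{c_i}\geq\frac12$, $\frac vb\geq\frac2{a+2}$ and
\[A-\tfrac u2=\tfrac u2-1+\tfrac{a-u}b\geq\tfrac{a-2}b.\]
So subtracting one half of \eqref{eq:E'} from \eqref{eq:P'} we get
\begin{equation}\label{eq:low}
P^2\geq\frac{\gamma(a-1)}{2a}+\frac{2(a-2)}{a(a+2)}>2.
\end{equation}
Let $c$ be the larger of the indices of the two last curves.

Suppose $c=2$. Since $a,b\geq3$, both last curves are created by steps. Then $a,b,r,s$ are even, $c_iq_i\equiv2\pmod4$ for the two last steps, and $4\mid c_iq_i$ for all other steps. By \eqref{eq:gamma} $4\mid\gamma$. So $\gamma\geq8$ and $a\geq4$, and \eqref{eq:low} gives $P^2>3$; a contradiction.

Thus $c\geq3$. The function $\frac{\gamma(a-1)}{2a}+\frac1\gamma$ increases for $\gamma\geq6$, so \ref{lem:surgery} and \eqref{eq:low} give
\[2+\frac2c\geq P^2+\frac1\gamma\geq\frac{19}6-\frac{a+10}{a(a+2)}.\]
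The right hand side increases with $a$. For $a\geq5$ it is at least $\frac{115}{42}>2+\frac23$. For $a=4$ it is $\frac{31}{12}>2+\frac24$, while $c\geq4$ because all weights less than $4$ equal $2$. For $a=3$ it is $\frac{23}{10}>2+\frac29$. In this case $u=2$, $g=1$ and $\sum'$ is empty, so $v=\gamma$ by \eqref{eq:E'} and $c=b\geq9$. Each case gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of \ref{lem:plane}, \ref{lem:lower} and \ref{prop:upper}, it remains to bound $\ti j$. Since $u,v\geq2$, we have $u+v\leq2+\frac12uv$, and $uv\leq5(a-1)$ by \eqref{eq:E'}. As $a\geq3$, \eqref{eq:q} gives
\[q\leq a+2+\tfrac52(a-1)+5\leq5a.\]
Because $a\nmid q$, we get $q<5a$, that is, $\ti j\leq5$.
\end{proof}

\end{document}
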